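\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Li}{Li}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Exact Limit Theorems for Restricted Partitions at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_A(n)$ count the partitions of $n$ with parts in $A$, and let $p(n)$ count all partitions of $n$. Answering a question of Nathanson, Cohen Antonir and Shapira showed that the largest lower limit of $\log p_A(n)/\log p(\alpha n)$, over sets $A$ of lower density $\alpha$, is asymptotic to $\frac{\sqrt6}{\pi}\log(1/\alpha)$ as $\alpha\to0$. We solve this extremal problem exactly for every $0<\alpha<1$. The possible lower limits are precisely the numbers between $1$ and
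$$
\frac{\sqrt6}{\pi}\sqrt{s^2+\frac{2}{\alpha}\Li_2(e^{-s})}\;,\qquad\text{where } e^{-s}+e^{-\alpha s}=1\;.
$$
We give equally exact answers when the upper density is prescribed, and when both densities are. We also determine, up to a factor of $5/2$, how little $\log p_A(n)/\log p(n)$ can oscillate given the two densities. This yields a stability version of Erd\H{o}s's inverse theorem with the optimal constant.
\end{abstract}

\section{Introduction}\label{secintro}

Given a set $A$ of positive integers, the restricted partition function $p_A(n)$ counts the multisets of elements of $A$ that add up to $n$. Throughout the paper we assume that $\gcd(A)=1$, so that $p_A(n)\geq1$ for all large $n$. When every part is allowed one gets the ordinary partition function $p(n)$, and the formula of Hardy and Ramanujan \cite{HR} gives
\begin{equation}\label{eqHR}
\log p(n)\sim\pi\sqrt{2n/3}\;.
\end{equation}
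Erd\H{o}s \cite{Erdos} discovered that at this level of precision the growth of $p_A$ is equivalent to the density of $A$: the set has density $\alpha>0$ exactly when\footnote{Here $p(\alpha n)$ means $p(\lfloor\alpha n\rfloor)$. We write $x_+=\max\{x,0\}$ and $\Li_2(x)=\sum_{n\geq1}x^n/n^2$. All intervals are real intervals.} $\log p_A(n)\sim\log p(\alpha n)$. See \cite{Nat} for a detailed proof and \cite{Kohlbecker,Yang} for extensions.

To discuss sets that have no density, put
\[
\ell(A)=\liminf_{n\to\infty}\left(\frac{\log p_A(n)}{\log p(n)}\right)^2\qquad\text{and}\qquad u(A)=\limsup_{n\to\infty}\left(\frac{\log p_A(n)}{\log p(n)}\right)^2.
\]
If $A$ has lower density $\alpha$ and upper density $\beta$, we call $(\alpha,\beta,\ell(A),u(A))$ the \emph{type} of $A$. By \eqref{eqHR}, whenever the relevant density is positive,
\begin{equation}\label{eqratios}
\liminf_{n\to\infty}\frac{\log p_A(n)}{\log p(\alpha n)}=\sqrt{\frac{\ell(A)}{\alpha}}\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log p_A(n)}{\log p(\beta n)}=\sqrt{\frac{u(A)}{\beta}}\;.
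\end{equation}
Nathanson \cite{Nat} proved that $\alpha\leq\ell(A)\leq u(A)\leq\beta$, and asked whether the two quantities in \eqref{eqratios} always equal $1$. Cohen Antonir and Shapira showed that they need not, and found their extreme values asymptotically for very sparse sets.

\begin{theorem}[Cohen Antonir and Shapira \cite{CS}]\label{theoCS}
As $\alpha\to0$, the supremum of the lower limit in \eqref{eqratios} over sets of lower density $\alpha$ is $(1+o(1))\frac{\sqrt6}{\pi}\log(1/\alpha)$. As $\beta\to0$, the infimum of the upper limit in \eqref{eqratios} over sets of upper density $\beta$ is $\frac{\sqrt6\log2}{\pi}+o(1)$.
\end{theorem}

As far as we know these are the best previous bounds, and they do not give the extreme value at any fixed density. Our main result does so at every density, and finds all the other possible values as well. For $0<\alpha<1$ let $s$ be the unique positive solution of $e^{-s}+e^{-\alpha s}=1$, and set
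\[
D(\alpha)=\frac{6}{\pi^2}\left(\alpha s^2+2\Li_2(e^{-s})\right).
\]

\begin{theorem}\label{theoone}
For every $0<\alpha<1$ and every $0<\beta<1$,
\begin{align}
\left\{\liminf_{n\to\infty}\frac{\log p_A(n)}{\log p(\alpha n)}\;:\;A\text{ has lower density }\alpha\right\}&=\left[1,\sqrt{\frac{D(\alpha)}{\alpha}}\,\right],\label{eqlower}\\
\left\{\limsup_{n\to\infty}\frac{\log p_A(n)}{\log p(\beta n)}\;:\;A\text{ has upper density }\beta\right\}&=\left[\sqrt{\frac{1-D(1-\beta)}{\beta}},1\right].\label{equpper}
\end{align}
Neither interval is a single point. Furthermore, as $\alpha,\beta\to0$,
\begin{align}
\sqrt{D(\alpha)/\alpha}&=\frac{\sqrt6}{\pi}\big(\log(1/\alpha)-\log\log(1/\alpha)+1+o(1)\big)\;,\label{eqexp1}\\
\sqrt{(1-D(1-\beta))/\beta}&=\frac{\sqrt6\log2}{\pi}\big(1+\beta/4+O(\beta^2)\big)\;.\label{eqexp2}
\end{align}
\end{theorem}

Thus both of Nathanson's questions have a negative answer at every density in $(0,1)$, and the two halves of Theorem \ref{theoCS} describe one function at its two ends. For example, with $\phi=(1+\sqrt5)/2$, Landen's value $\Li_2(\phi^{-2})=\pi^2/15-\log^2\phi$ gives $D(1/2)=4/5$. So at density $1/2$ the two intervals are $[1,\sqrt{8/5}]$ and $[\sqrt{2/5},1]$.

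We deduce Theorem \ref{theoone} from a finer result, in which both densities are prescribed. For $0\leq\alpha\leq\beta\leq1$ set
\begin{equation}\label{eqL}
L(\alpha,\beta)=\inf_{s>0}\;\frac{6}{\pi^2}\int_0^\infty\frac{\min\{\beta t,\;\alpha s+(t-s)_+\}}{e^t-1}\,dt\;.
\end{equation}

\begin{theorem}\label{theotwo}
Let $0\leq\alpha\leq\beta\leq1$. As $A$ ranges over the sets of lower density $\alpha$ and upper density $\beta$, the values of $\ell(A)$ form the interval $[\alpha,L(\alpha,\beta)]$, and the values of $u(A)$ form the interval $[1-L(1-\beta,1-\alpha),\beta]$. Furthermore, $L(\alpha,\beta)>\alpha$ whenever $0<\alpha<\beta$.
\end{theorem}

It remains to ask how $\ell(A)$ and $u(A)$ constrain each other. By Erd\H{o}s's theorem they cannot coincide when $\alpha<\beta$, and our next result says how close they can be. For\footnote{If $\alpha=0$ then $\ell(A)=0$, and if $\beta=1$ then $u(A)=1$, since $L(0,\cdot)=0$. In these cases Theorem \ref{theotwo} already lists all possible pairs $(\ell(A),u(A))$.} $0<\alpha<\beta<1$ let
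\begin{equation}\label{eqaP}
a=\log\frac{1-\alpha}{1-\beta}\;,\qquad P=\log\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\;,\qquad A_{\alpha,\beta}=\Z\cap\bigcup_{j\in\Z}\big[e^{jP},e^{jP+a}\big)\;.
\end{equation}
Let $\omega(\alpha,\beta)$ be the difference between the maximum and the minimum, over $t>0$, of the function $\sum_{j\in\Z}\big(\exp(-te^{jP})-\exp(-te^{jP+a})\big)$.

\begin{theorem}\label{theogap}
Let $0<\alpha<\beta<1$. Every set $A$ of lower density $\alpha$ and upper density $\beta$ satisfies
\begin{equation}\label{eqgap}
u(A)-\ell(A)\geq\tfrac25\,\omega(\alpha,\beta)\;,
\end{equation}
while $A=A_{\alpha,\beta}$ has these densities and satisfies $u(A)-\ell(A)\leq\omega(\alpha,\beta)$. No absolute constant larger than $2/5$ is valid in \eqref{eqgap}. Furthermore, as $P\to0$, uniformly in $a$,
\begin{equation}\label{eqomega}
\omega(\alpha,\beta)=(8+o(1))\,\frac{\sin(\pi a/P)}{\sqrt P}\,e^{-\pi^2/P}\;.
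\end{equation}
\end{theorem}

\begin{corollary}\label{corstab}
Fix $0<\gamma<1$ and let $\eps\to0$. Among the sets with $\gamma-\eps\leq\ell(A)\leq u(A)\leq\gamma+\eps$, the largest difference between the upper and the lower density is
\[
\frac{\pi^2\gamma(1-\gamma)}{\log(1/\eps)+\frac12\log\log(1/\eps)+O_\gamma(1)}\;.
\]
\end{corollary}

A logarithmic loss of this kind is familiar from Tauberian remainder theory \cite{Korevaar}, and for partition functions it appears in the inverse theorems of Yang \cite{Yang}. What is new in Corollary \ref{corstab} is the exact constant and the second term.

We do not find the exact minimum of $u(A)-\ell(A)$ for given $\alpha,\beta$. The natural guess is that $A_{\alpha,\beta}$ attains it, since the corresponding statement for Abel means is true (see Lemma \ref{lemshort}). Our last result refutes this guess, even asymptotically.

\begin{proposition}\label{propnot}
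There is a constant $\kappa<1$ with the following property. There are sets $B$, with lower and upper densities $\alpha<\beta$ arbitrarily close to $1/2$, such that
\[
u(B)-\ell(B)\leq\kappa\,\big(u(A_{\alpha,\beta})-\ell(A_{\alpha,\beta})\big)\;.
\]
\end{proposition}

\paragraph{Proof and paper overview:}
Theorems \ref{theoone} and \ref{theotwo} are proved in Section \ref{secexact}. The starting point is that $\ell(A)$ and $u(A)$ are exactly the lower and upper limits of an average that is \emph{linear} in the indicator of $A$. We then pass to limits of dilations of $A$, in the spirit of the limit sets of function theory \cite{Azarin}. This characterizes all types by linear inequalities (Lemma \ref{lemtypes}). For one prescribed density the extremal shapes, a single gap or a single block, are those already used in \cite{CS}. A similar set was used in \cite{BFZ} to separate Abel limits from Ces\`aro limits.

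Section \ref{secgap} contains the proofs of Theorem \ref{theogap} and Corollary \ref{corstab}. We solve the analogous problem for Abel means exactly, and return to partitions by M\"obius inversion. The zero-counting argument there adapts Kolmogorov's comparison method \cite{Kolmogorov}, whose asymmetric form is due to H\"ormander \cite{Hormander}, together with Cavaretta's reduction to periodic functions \cite{Cavaretta}. The set $A_{1/3,2/3}$ corresponds to Hardy's oscillating series $\sum(-1)^jx^{2^j}$ \cite{Hardy}. Proposition \ref{propnot} is proved in Section \ref{secnot}.

\section{Proof of Theorems \ref{theoone} and \ref{theotwo}}\label{secexact}

We begin with notation that will be used for the rest of the paper. A \emph{profile} is a measurable function $w:(0,\infty)\to[0,1]$. The profiles form a convex, weak$^*$ sequentially compact subset of $L^\infty(0,\infty)$. The profile of a set $A$ is $w_A(x)=\mathbf 1_A(\lceil x\rceil)$. For a probability density $k$ on $(0,\infty)$ and a bounded function $f$, let
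\[
T_kf(x)=\int_0^\infty k(t)f(xt)\,dt\;.
\]
This expression is continuous in $x$ and weak$^*$ continuous in $f$, and $T_k$ commutes with dilations. Put $\varphi(t)=-\log(1-e^{-t})=\sum_{n\geq1}e^{-nt}/n$. We write $M$, $G$ and $K$ for the operators $T_k$ given by
\[
k(t)=\mathbf 1_{(0,1)}(t)\;,\qquad k(t)=e^{-t}\;,\qquad k(t)=\frac{6}{\pi^2}\varphi(t)\;,
\]
respectively. Thus $xMf(x)=\int_0^xf$, and Fubini's theorem gives
\begin{equation}\label{eqavg}
Gf(x)=\int_0^\infty te^{-t}\,Mf(xt)\,dt\;,\qquad Kf(x)=\frac{6}{\pi^2}\int_0^\infty\frac{t}{e^t-1}\,Mf(xt)\,dt\;.
\end{equation}
Both weights in \eqref{eqavg} have total mass $1$.

The first lemma is a version, for lower and upper limits, of the classical passage between coefficients and generating functions \cite{Kohlbecker}. The random variable in its proof is standard, see for example \cite{Fristedt}.

\begin{lemma}\label{lemlinear}
The type of $A$ is $(\liminf Mw_A,\ \limsup Mw_A,\ \liminf Kw_A,\ \limsup Kw_A)$, where all limits are taken as $x\to\infty$.
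\end{lemma}

\begin{proof}
The assertion about the densities is clear. For $t>0$ let
\[
F(t)=\log\sum_{n\geq0}p_A(n)e^{-nt}=\sum_{j\in A}\varphi(jt)\;.
\]
As $\varphi$ is decreasing, $0\leq\int_0^\infty\varphi(tx)w_A(x)\,dx-F(t)\leq\int_0^1\varphi(tx)\,dx$. Hence $tF(t)=\frac{\pi^2}{6}Kw_A(1/t)+o(1)$ as $t\to0$. Let $\lambda,\Lambda$ be the lower and upper limits of $tF(t)$ as $t\to0$, and let $c,C$ be the lower and upper limits of $\log p_A(n)/\sqrt n$. All four are finite and nonnegative. By \eqref{eqHR}, it suffices to show that $C=2\sqrt\Lambda$ and $c=2\sqrt\lambda$.

For all $n$ and $t$ we have $\log p_A(n)\leq F(t)+nt$. Taking $t=\sqrt{\Lambda'/n}$ with any $\Lambda'>\Lambda$ gives $C\leq2\sqrt\Lambda$. If $c>0$, taking $n=\lceil c^2/(4t^2)\rceil$ gives $\lambda\geq c^2/4$. So $c\leq2\sqrt\lambda$ in all cases.

Next, let $C'>C$ and $0<\eta<1$. For all $n$ and $t$,
\[
\log p_A(n)\leq C'\sqrt n+O(1)\leq(1-\eta)nt+\frac{C'^2}{4(1-\eta)t}+O(1)\;.
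\]
Summing over $n$ gives $F(t)\leq\frac{C'^2}{4(1-\eta)t}+\varphi(\eta t)+O(1)$. It follows that $\Lambda\leq C^2/4$.

It remains to prove $c\geq2\sqrt\lambda$, and we may assume $\lambda>0$. The function $-F'(t)+2t^{-7/4}$ decreases continuously from $\infty$ to $0$. Given $n$, let $t$ be the point where it equals $n$, so that $t\to0$ as $n\to\infty$. Let $X$ be the random variable with $\Pr(X=m)=p_A(m)e^{-mt-F(t)}$. Its mean is $-F'(t)$ and its variance is
\[
F''(t)=\sum_{j\in A}\frac{j^2}{4\sinh^2(jt/2)}=O(t^{-3})\;.
\]
By Chebyshev's inequality, $n-3t^{-7/4}\leq X\leq n-t^{-7/4}$ with probability $1-o(1)$. So for large $n$ some integer $m$ in this range has $\Pr(X=m)\geq t^2$. Since $n-m\to\infty$ and $\gcd(A)=1$, the number $n-m$ has a partition with parts in $A$. Adding it to each partition of $m$ shows that $p_A(n)\geq p_A(m)$. Therefore
\[
\log p_A(n)\geq F(t)+nt-O(t^{-3/4})\geq\frac{\lambda-o(1)}{t}+nt\geq2\sqrt{(\lambda-o(1))n}\;.\qedhere
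\]
\end{proof}

To construct sets we interpolate slowly between profiles. Suppose that $v_j$ are profiles and that $\chi_j:\R\to[0,1]$ are continuous with $\sum_j\chi_j=1$. Then $w(x)=\sum_j\chi_j(\log x)v_j(x)$ is a profile, and
\begin{equation}\label{eqglue}
\Big|T_kw(x)-\sum_j\chi_j(\log x)\,T_kv_j(x)\Big|\leq\int_0^\infty k(t)\sum_j\big|\chi_j(\log x+\log t)-\chi_j(\log x)\big|\,dt\;.
\end{equation}
The sum on the right is always at most $2$.

\begin{lemma}\label{lemglue}
For any profiles $w_1,\ldots,w_r$ there is a set $A$ containing $1$ whose type is
\[
\big(\min_i\inf Mw_i,\ \max_i\sup Mw_i,\ \min_i\inf Kw_i,\ \max_i\sup Kw_i\big)\;.
\]
\end{lemma}

\begin{proof}
Let $(i_j,q_j)_{j\geq1}$ be a sequence in which each pair, consisting of an index $i\leq r$ and a positive rational $q$, occurs infinitely often. Put $v_j(x)=w_{i_j}(q_je^{-j^2}x)$. Let $\chi_j$ equal $1$ at $j^2$ and $0$ at the other positive squares, be linear between consecutive positive squares, and be constant on $(-\infty,1]$. Define $w$ as above.

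By dominated convergence, the right side of \eqref{eqglue} tends to $0$ as $x\to\infty$. So $T_kw(x)$ is within $o(1)$ of a convex combination of values of the functions $T_kw_i$. Also $T_kw(e^{j^2})=T_kw_{i_j}(q_j)+o(1)$. Since each $T_kw_i$ is continuous, we get $\liminf T_kw=\min_i\inf T_kw_i$ and $\limsup T_kw=\max_i\sup T_kw_i$.

Now let $W(x)=\int_0^xw$ and $A=\{1\}\cup\{n\geq1:\lfloor W(n)\rfloor>\lfloor W(n-1)\rfloor\}$. As $0\leq w\leq1$, we have $|A\cap[1,x]|=W(x)+O(1)$. Hence $Mw_A-Mw$ tends to $0$ at infinity, and by \eqref{eqavg} so does $Kw_A-Kw$. Lemma \ref{lemlinear} completes the proof.
\end{proof}

By Lemma \ref{lemlinear} and \eqref{eqavg}, every type satisfies Nathanson's inequalities $\alpha\leq\ell\leq u\leq\beta$. We can now say which such quadruples occur.

\begin{lemma}\label{lemtypes}
Suppose $0\leq\alpha\leq\ell\leq u\leq\beta\leq1$. There is a set of type $(\alpha,\beta,\ell,u)$ if and only if there are profiles $w_-,w_+$ with
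\[
Mw_-(1)=\alpha\;,\qquad Mw_+(1)=\beta\;,\qquad \alpha\leq Mw_\pm\leq\beta\;,\qquad\ell\leq Kw_\pm\leq u\;,
\]
where the inequalities hold on all of $(0,\infty)$. Consequently, the set of all types is compact, convex, and invariant under
\begin{equation}\label{eqsym}
(\alpha,\beta,\ell,u)\mapsto(1-\beta,1-\alpha,1-u,1-\ell)\;.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $A$ has this type. Choose $x_j\to\infty$ with $Mw_A(x_j)\to\alpha$. After passing to a subsequence, the profiles $x\mapsto w_A(x_jx)$ converge weak$^*$ to a profile $w_-$. Then $T_kw_-(x)=\lim_jT_kw_A(x_jx)$ for all $x$ and $k$, so by Lemma \ref{lemlinear} the profile $w_-$ has the required properties. We obtain $w_+$ in the same way. Conversely, given $w_\pm$, apply Lemma \ref{lemglue} to $w_-$, $w_+$ and the constant profiles $\ell$ and $u$.

The last sentence follows by taking weak$^*$ limits of profiles, by taking convex combinations, and by replacing $w_\pm$ with $1-w_\mp$.
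\end{proof}

\begin{proof}[Proof of Theorem \ref{theotwo}]
By \eqref{eqsym} it is enough to treat $\ell(A)$. Let
\[
V(x)=\min\{\beta x,\;\alpha+(x-1)_+\}\;.
\]
This function is nondecreasing and $1$-Lipschitz, with $V(1)=\alpha$ and $\alpha x\leq V(x)\leq\beta x$. So $v=V'$ is a profile with $Mv(1)=\alpha$ and $\alpha\leq Mv\leq\beta$. By \eqref{eqavg}, the expression minimized in \eqref{eqL} is $Kv(1/s)$. Thus $L(\alpha,\beta)=\inf Kv$, and $\alpha\leq Kv\leq\beta$.

Suppose $(\alpha,\beta,\ell,u)$ is a type, and take $w_-$ from Lemma \ref{lemtypes}. We have $\int_0^xw_-\leq\beta x$. Since $\int_0^1w_-=\alpha$ and $0\leq w_-\leq1$, we also have $\int_0^xw_-\leq\alpha+(x-1)_+$. Hence $Mw_-\leq Mv$, and \eqref{eqavg} gives $\ell\leq Kw_-\leq Kv$ everywhere. So $\alpha\leq\ell\leq L(\alpha,\beta)$. Conversely, for any $\ell$ in this interval, Lemma \ref{lemtypes} with $w_-=v$ and $w_+\equiv\beta$ shows that $(\alpha,\beta,\ell,\beta)$ is a type.

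Finally, let $0<\alpha<\beta$. Then $Mv=\beta$ near $0$, so $Kv>\alpha$ everywhere. The numerator in \eqref{eqL} tends to $\beta t$ both as $s\to0$ and as $s\to\infty$, so $Kv(1/s)\to\beta$ at both ends. By continuity, $\inf Kv>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoone}]
The function $L(\alpha,\beta)$ is nondecreasing in $\beta$. By Theorem \ref{theotwo} and \eqref{eqratios}, equations \eqref{eqlower} and \eqref{equpper}, and the fact that the intervals are nondegenerate, will follow once we show that $L(\alpha,1)=D(\alpha)$.

When $\beta=1$, the profile $v$ above is the indicator of $(0,\alpha)\cup(1,\infty)$. Writing $g(t)=t\varphi(t)$, we get
\begin{equation}\label{eqL1}
L(\alpha,1)=1-\frac{6}{\pi^2}\sup_{s>0}\int_{\alpha s}^sg(t)\,\frac{dt}{t}\;.
\end{equation}
The integral is positive and tends to $0$ as $s\to0$ or $s\to\infty$. So the supremum is attained at a critical point, where $g(\alpha s)=g(s)$. In terms of $z=e^{-t}$ we have $g=\log z\log(1-z)$. This is symmetric under $z\mapsto1-z$, and its derivative in $z$ is $\sum_{n\geq1}\big((1-z)^{n-1}-z^{n-1}\big)/n$, which is positive for $z<1/2$. Hence $g(\alpha s)=g(s)$ forces $e^{-\alpha s}=1-e^{-s}$. At this point, Euler's identity $\Li_2(z)+\Li_2(1-z)=\pi^2/6-\log z\log(1-z)$ gives
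\[
\int_{\alpha s}^s\varphi(t)\,dt=\Li_2(e^{-\alpha s})-\Li_2(e^{-s})=\frac{\pi^2}{6}-\alpha s^2-2\Li_2(e^{-s})\;.
\]
Thus $L(\alpha,1)=D(\alpha)$.

As $\alpha\to0$ we have $s\to\infty$ and $\alpha s=\varphi(s)=e^{-s}(1+O(e^{-s}))$. Hence $s=\log(1/\alpha)-\log\log(1/\alpha)+o(1)$ and $\frac{\pi^2}{6}D(\alpha)/\alpha=s^2+2s+o(1)$, which gives \eqref{eqexp1}. Finally, the smooth function $g$ attains its maximum $\log^22$ at $t=\log2$. So for $\alpha=1-\beta$ the supremum in \eqref{eqL1} is $(\log^22+O(\beta^2))\log\frac{1}{1-\beta}$, which gives \eqref{eqexp2}.
\end{proof}

\section{Proof of Theorem \ref{theogap} and Corollary \ref{corstab}}\label{secgap}

We first solve the problem with $G$ in place of $K$. Let $\cI$ be the set of intervals $[\alpha,\beta]$ with $0<\alpha<\beta<1$, viewed as an open triangle in $\R^2$. For $I=[\alpha,\beta]\in\cI$, take $a$ and $P$ from \eqref{eqaP}, and let $w_I$ be the indicator of $\bigcup_{j\in\Z}[e^{jP},e^{jP+a})$. The function $Mw_I$ is invariant under $x\mapsto e^Px$, increases on $[1,e^a]$ and decreases on $[e^a,e^P]$. Moreover
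\begin{equation}\label{eqends}
Mw_I(1)=\frac{e^a-1}{e^P-1}=\alpha\;,\qquad Mw_I(e^a)=\alpha e^{P-a}=\beta\;.
\end{equation}
So the range of $Mw_I$ is $I$. We have $|A_{\alpha,\beta}\cap[1,x]|=\int_0^xw_I+O_I(\log x)$ as $x\to\infty$. Therefore, by Lemma \ref{lemlinear} and \eqref{eqavg},
\begin{equation}\label{eqgeotype}
A_{\alpha,\beta}\text{ has type }(\alpha,\ \beta,\ \min Kw_I,\ \max Kw_I)\;.
\end{equation}

Let $\Psi(I)$ be the range of $Gw_I$. The series defining $\omega(\alpha,\beta)$ equals $Gw_I(1/t)$, so $\Psi(I)$ is a closed interval of length $\omega(\alpha,\beta)$. In the other direction, for a closed interval $J\subseteq[0,1]$ let
\[
\Phi(J)=\{Mw(1)\;:\;w\text{ is a profile and }Gw(x)\in J\text{ for all }x>0\}\;.
\]
By convexity and weak$^*$ compactness $\Phi(J)$ is a closed interval, and constant profiles show that it contains $J$. By dilation, it contains all values of $Mw$ for each $w$ in its definition. We will use the following facts.
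\begin{enumerate}
\item[(a)] If $J_n\to J$, $z_n\in\Phi(J_n)$ and $z_n\to z$, then $z\in\Phi(J)$. This follows by taking a weak$^*$ limit.
\item[(b)] If $Gw$ is constant then $w$ is constant almost everywhere, by uniqueness of Laplace transforms. Hence $\Phi(J)=J$ when $J$ is a point, and $\Psi(I)$ is never a point.
\item[(c)] Both $\Psi$ and $\Phi$ map $\cI$ into $\cI$. For $\Psi$, use (b) and the inclusion $\Psi(I)\subseteq I$ given by \eqref{eqavg}. For $\Phi$, note that if $Mw(1)=z\in\{0,1\}$, then $w=z$ almost everywhere on $(0,1)$, so $Gw(x)\to z$ as $x\to0$.
\end{enumerate}

The key lemma says that $w_I$ is extremal among all profiles whose $G$-averages stay in $\Psi(I)$.

\begin{lemma}\label{lemcompare}
For every $I\in\cI$ we have $\Phi(\Psi(I))=I$.
\end{lemma}

\begin{proof}
Write $I=[\alpha,\beta]$ and $J=\Psi(I)$. The profile $w_I$ shows that $I\subseteq\Phi(J)$. Suppose, for a contradiction, that $w$ is a profile such that $Gw$ takes values in $J$ and $Mw(1)\notin I$. Let $\gamma$ be the midpoint of $J$. It is interior to both $J$ and $I$. Replacing $w$ by $\lambda w+(1-\lambda)\gamma$ with $\lambda$ slightly less than $1$, we may assume that $Gw$ takes values in a compact subinterval of the interior of $J$.

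We first make $w$ periodic in $\log x$. For a large integer $N$ put $Q=e^{NP}$ and
\[
\widetilde w(x)=\sum_{j\in\Z}\chi_j(\log x)\,w(Q^{-j}x)\;,\qquad\chi_j(y)=\Big(1-\Big|\frac{y}{NP}-j\Big|\Big)_+\;.
\]
Then $\widetilde w(Qx)=\widetilde w(x)$. The sum on the right of \eqref{eqglue} is now at most $\min\{2,2|\log t|/(NP)\}$, so the error there tends to $0$ uniformly in $x$ as $N\to\infty$. Fix $N$ so large that $G\widetilde w$ takes values in the interior of $J$ and $M\widetilde w(1)\notin I$. There is then $0<\lambda<1$ for which $v=\lambda\widetilde w+(1-\lambda)\gamma$ satisfies $Mv(1)\in\{\alpha,\beta\}$. Note that $0<v<1$, and that $Gv$ takes values in the interior of $J$.

Let $w^*(x)=w_I(x)$ if $Mv(1)=\alpha$, and $w^*(x)=w_I(e^ax)$ otherwise. Put
\[
f=w^*-v\;,\qquad H_n(x)=\int_0^x(x-t)^{n-1}f(t)\,dt\quad(n\geq1)\;.
\]
Since $H_n(Qx)=Q^nH_n(x)$, the zero set of $H_n$ is invariant under multiplication by $Q$. We count the zeros of $H_1$ in $[1,Q)$ in two ways.

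The points $1$ and $Q$ are jumps of $w^*$, and the jumps divide $[1,Q]$ into $2N$ closed intervals. As $0<v<1$, the function $H_1$ is strictly monotone on each of them. By \eqref{eqends} we have $H_1(1)=H_1(Q)=0$, so the first and last intervals contain no other zero. Hence $H_1$ has at most $2N-1$ zeros in $[1,Q)$.

On the other hand, there are points $x_1<\dots<x_{2N+1}=Qx_1$ at which $Gw^*$ equals $\max J$ and $\min J$ alternately. At these points $Gf$ is alternately positive and negative. By dominated convergence,
\[
n(nx)^{-n}H_n(nx)=\int_0^n(1-t/n)^{n-1}f(xt)\,dt\longrightarrow Gf(x)\qquad(n\to\infty)\;.
\]
So for large $n$ the function $H_n$ alternates in sign at the points $nx_i$, and therefore has at least $2N$ zeros in $[1,Q)$. For $n\geq2$ we have $H_n'=(n-1)H_{n-1}$. By Rolle's theorem and the invariance of the zero sets, the bound $2N$ passes from $H_n$ to $H_{n-1}$. It thus holds for $H_1$, a contradiction.
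\end{proof}

\begin{lemma}\label{lemonto}
For every $J\in\cI$ we have $\Psi(\Phi(J))=J$.
\end{lemma}

\begin{proof}
The map $\Psi$ is continuous, since $Gw_I(x)$ is jointly continuous in $(I,x)$ and takes all its values on $[1,e^P]$. Taking convex combinations of profiles shows that $\max\Phi(J)$ is a concave function of $J$ and that $\min\Phi(J)$ is a convex one. So $\Phi$ is also continuous on the open triangle $\cI$.

By Lemma \ref{lemcompare} the map $\Psi$ is injective, so its image is open by Brouwer's invariance of domain theorem. By the same lemma the image equals $\{J\in\cI:\Psi(\Phi(J))=J\}$, which is closed in $\cI$. Since $\cI$ is connected, the image is all of $\cI$.
\end{proof}

\begin{lemma}\label{lemshort}
Let $I=[\alpha,\beta]\in\cI$. Every closed interval $J$ with $J\subseteq I\subseteq\Phi(J)$ has length at least $\omega(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The family of such $J$ contains $I$ and is compact by (a). Let $J$ be a shortest member. By (b) it is not a point, so $J\in\cI$. Put $I'=\Phi(J)\supseteq I$. By Lemma \ref{lemonto} we have $J=\Psi(I')$, so it suffices to show that $I'=I$.

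Suppose not. The increasing affine map $r$ from $I'$ onto $I$ has slope less than $1$ and a fixed point in $I'$, so it maps $[0,1]$ into itself. Hence $w=r\circ w_{I'}$ is a profile. The range of $Mw$ is $r(I')=I$, and the range of $Gw$ is $r(J)\subseteq I$. So $r(J)$ is a shorter member of the family, a contradiction.
\end{proof}

We now return to $K$. The series for $\varphi$ and M\"obius inversion give
\begin{equation}\label{eqmobius}
Kf(x)=\frac{1}{\zeta(2)}\sum_{n\geq1}\frac{Gf(x/n)}{n^2}\;,\qquad Gf(x)=\zeta(2)\sum_{n\geq1}\frac{\mu(n)\,Kf(x/n)}{n^2}\;.
\end{equation}
The first formula is a convex combination, so \eqref{eqgeotype} implies
\begin{equation}\label{eqinside}
[\ell(A_{\alpha,\beta}),u(A_{\alpha,\beta})]\subseteq\Psi([\alpha,\beta])\;.
\end{equation}
The second formula gives the following.

\begin{lemma}\label{lemmobius}
If $(\alpha,\beta,\ell,u)$ is a type and $[\ell,u]\subseteq[\gamma-\eps,\gamma+\eps]$, then $[\alpha,\beta]\subseteq\Phi(J)$, where $J=[\gamma-\frac52\eps,\gamma+\frac52\eps]\cap[\alpha,\beta]$.
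\end{lemma}

\begin{proof}
Take $w_\pm$ from Lemma \ref{lemtypes}. The coefficients $\zeta(2)\mu(n)/n^2$ sum to $1$, and their absolute values sum to $\zeta(2)^2/\zeta(4)=5/2$. Hence $|Gw_\pm-\gamma|\leq\frac52\eps$. Also $\alpha\leq Gw_\pm\leq\beta$ by \eqref{eqavg}. So $\Phi(J)$ contains $Mw_-(1)=\alpha$ and $Mw_+(1)=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theogap}]
Apply Lemma \ref{lemmobius} with $[\gamma-\eps,\gamma+\eps]=[\ell(A),u(A)]$. Lemma \ref{lemshort} then gives $\frac52(u(A)-\ell(A))\geq\omega(\alpha,\beta)$, which is \eqref{eqgap}. The assertion about $A_{\alpha,\beta}$ follows from \eqref{eqgeotype} and \eqref{eqinside}.

For the remaining assertions put $I=[\alpha,\beta]$, $\tau=2\pi/P$ and $\theta=a/P$. The Fourier series of $w_I$ is $\sum_{m\in\Z}c_mx^{im\tau}$, where $c_0=\theta$ and $|c_m|=|\sin(\pi m\theta)|/(\pi|m|)\leq|c_1|$ for $m\neq0$. For real $\sigma$, the operator $G$ multiplies $x^{i\sigma}$ by $\Gamma(1+i\sigma)$, and $K$ multiplies it by $\Gamma(1+i\sigma)\zeta(2+i\sigma)/\zeta(2)$. Recall that
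\begin{equation}\label{eqgamma}
|\Gamma(1+i\sigma)|^2=\frac{\pi\sigma}{\sinh\pi\sigma}\;.
\end{equation}
As $\tau\to\infty$, the terms with $|m|\geq2$ therefore contribute $o(|c_1\Gamma(1+i\tau)|)$ to the Fourier series of $Gw_I$ and $Kw_I$. Hence, uniformly in $\theta$,
\begin{align}
\omega(\alpha,\beta)&=(1+o(1))\,\frac{4\sin\pi\theta}{\pi}\,|\Gamma(1+i\tau)|\;,\label{eqoscG}\\
u(A_{\alpha,\beta})-\ell(A_{\alpha,\beta})&=\left(\frac{|\zeta(2+i\tau)|}{\zeta(2)}+o(1)\right)\omega(\alpha,\beta)\;.\label{eqoscK}
\end{align}
Equations \eqref{eqgamma} and \eqref{eqoscG} give \eqref{eqomega}. The logarithms of the primes are linearly independent over the rationals, so by Kronecker's theorem there is a sequence $\tau\to\infty$ along which $q^{-i\tau}\to-1$ for every prime $q$. Along it $\zeta(2+i\tau)\to\prod_q(1+q^{-2})^{-1}=\zeta(4)/\zeta(2)$. The factor in \eqref{eqoscK} then tends to $2/5$, so this constant cannot be increased.
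\end{proof}

\begin{proof}[Proof of Corollary \ref{corstab}]
For small $\eps$ let $I_\eps=\Phi([\gamma-\eps,\gamma+\eps])$. By Lemma \ref{lemonto} and \eqref{eqinside}, the largest difference in question is at least the length of $I_\eps$. By Lemma \ref{lemmobius}, it is at most the length of $I_{5\eps/2}$. So it suffices to prove the stated formula for the length of $I_\eps$.

Write $I_\eps=[\alpha,\beta]$, and define $P$ and $\theta$ as above. By (a) and (b), $I_\eps$ shrinks to $\{\gamma\}$ as $\eps\to0$, so $P\to0$. The range of $Gw_{I_\eps}$ is $[\gamma-\eps,\gamma+\eps]$ and its constant Fourier coefficient is $\theta$. Thus $|\theta-\gamma|\leq\eps$ and $\omega(\alpha,\beta)=2\eps$. Now \eqref{eqomega} gives $\pi^2/P=\log(1/\eps)+\frac12\log(1/P)+O_\gamma(1)$, and hence
\[
\pi^2/P=\log(1/\eps)+\tfrac12\log\log(1/\eps)+O_\gamma(1)\;.
\]
The result follows, since \eqref{eqends} yields
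\[
\beta-\alpha=\frac{2\sinh(\theta P/2)\sinh((1-\theta)P/2)}{\sinh(P/2)}=\gamma(1-\gamma)P\,\big(1+O_\gamma(P^2)\big)\;.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{propnot}}\label{secnot}

In this section we regard all functions as functions of $y=\log x$. Then \eqref{eqmobius} reads $K=ZG$, where
\[
Zf(y)=\frac{1}{\zeta(2)}\sum_{n\geq1}\frac{f(y-\log n)}{n^2}\;,\qquad Z^{-1}f(y)=\zeta(2)\sum_{n\geq1}\frac{\mu(n)f(y-\log n)}{n^2}\;.
\]
We will improve on $A_{\alpha,\beta}$ by letting its period vary slightly with $y$. The next lemma supplies the variation. Trigonometric polynomials below are real on $\R$ and periodic, with an arbitrary period.

\begin{lemma}\label{lemphase}
There is an entire function $\psi$, real on $\R$, such that $\psi'$ is a trigonometric polynomial, $\min_\R\psi'=0$, and
\[
\kappa_0:=\sup_{y\in\R}\big|Z(e^{i\psi})(y+i\pi/2)\big|<1\;.
\]
\end{lemma}

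\begin{proof}
Let $\rho(y)=1/(\pi\cosh^2y)$, whose Fourier transform is $\int\rho(y)e^{-i\sigma y}dy=\sigma/\sinh(\pi\sigma/2)$. The function $\nu=Z^{-1}\rho$ is continuous, has integral $2/\pi$, and satisfies $\sum_{j\in\Z}\sup_{[j,j+1]}|\nu|<\infty$. It is negative at some point $y_0$, since otherwise Tonelli's theorem would give
\[
\infty>\int\rho(y)e^y\,dy=\int Z\nu(y)e^y\,dy=\frac{1}{\zeta(2)}\sum_{n\geq1}\frac1n\int\nu(y)e^y\,dy=\infty\;.
\]
For large $R$, the continuous function $\sum_{j\in\Z}\nu(y+jR)$ is also negative at $y_0$. So an $R$-periodic Fej\'er kernel $g\geq0$ of large degree satisfies $(\nu*g)(y_0)<0$. After adding a suitable positive constant to $g$, we have $\min g>0$ and $\min(\nu*g)=0$.

Let $h$ be a real primitive of the trigonometric polynomial $\nu*g=\rho*Z^{-1}g$. For real $y$,
\[
\operatorname{Im}h(y+i\pi/2)=\frac12\int_{-\pi/2}^{\pi/2}h'(y+iv)\,dv=Z^{-1}g(y)\;,
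\]
because the middle operation multiplies $e^{i\sigma y}$ by $\sinh(\pi\sigma/2)/\sigma$. Put $d_n(y)=h(y-\log n+i\pi/2)-h(y)$. Uniformly in $y$ we have $d_n=O(1+\log n)$ and $\operatorname{Im}d_n=O(1)$, and the last display gives $\zeta(2)^{-1}\sum_nn^{-2}\operatorname{Im}d_n=g$. Hence, as $\delta\to0$,
\[
\big|Z(e^{i\delta h})(y+i\pi/2)\big|=\Big|\frac{1}{\zeta(2)}\sum_{n\geq1}\frac{e^{i\delta d_n(y)}}{n^2}\Big|=1-\delta g(y)+O(\delta^2)
\]
uniformly in $y$. So $\psi=\delta h$ works for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnot}]
Fix $\psi$ as in Lemma \ref{lemphase}. Using Kronecker's theorem, let $\tau\to\infty$ along a sequence on which $n^{-i\tau}\to1$ for every $n$. Let $S$ be the $2\pi$-periodic extension of the indicator of $[0,\pi)$, and put
\[
\Theta(y)=\tau y+\psi(y)\;,\qquad w(y)=S(\Theta(y))=\frac12+\sum_{m\text{ odd}}\frac{e^{im\Theta(y)}}{\pi im}\;.
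\]
The symmetric partial sums converge boundedly almost everywhere, so we may apply $M$ and $K$ term by term. By Lemma \ref{lemglue} there is a set $B$ of type $(\inf Mw,\sup Mw,\inf Kw,\sup Kw)$.

We first find its densities $\alpha$ and $\beta$. We have $Mf(y)=\int_{-\infty}^0e^vf(y+v)\,dv$. Since $\Theta'\geq\tau$, while $\Theta''$ and $\Theta'''$ are $O(1)$, two integrations by parts give
\[
M(e^{im\Theta})(y)=\frac{e^{im\Theta(y)}}{1+im\Theta'(y)}+O(m^{-2}\tau^{-3})\;.
\]
Therefore
\[
Mw(y)=E(\Theta'(y),\Theta(y))+O(\tau^{-3})\;,\qquad\text{where}\quad E(\sigma,\vartheta)=\frac12+\sum_{m\text{ odd}}\frac{e^{im\vartheta}}{\pi im(1+im\sigma)}\;.
\]
For fixed $\sigma>0$, the function $E(\sigma,\sigma y)$ is the result of applying $M$ to $S(\sigma y)$. By \eqref{eqends} with $P=2a=2\pi/\sigma$, its extreme values are $\frac12\mp\frac12\tanh\frac{\pi}{2\sigma}$, attained at $\vartheta=0$ and $\vartheta=\pi$. Now $\Theta'\geq\tau$ everywhere. Within distance $2\pi/\tau$ of a zero of $\psi'$, the phase $\Theta$ takes every value modulo $2\pi$ while $\Theta'=\tau+O(1/\tau)$. It follows that
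\[
\alpha=\frac12-\frac12\tanh\frac{\pi}{2\tau}+O(\tau^{-3})\;,\qquad\beta=\frac12+\frac12\tanh\frac{\pi}{2\tau}+O(\tau^{-3})\;.
\]
The parameters \eqref{eqaP} of this pair satisfy $2\pi/P=\tau+O(1/\tau)$ and $a/P\to1/2$. By \eqref{eqgamma}--\eqref{eqoscK} and the choice of $\tau$,
\begin{equation}\label{eqgeogap}
u(A_{\alpha,\beta})-\ell(A_{\alpha,\beta})=(4/\pi+o(1))\,|\Gamma(1+i\tau)|\;.
\end{equation}

We now estimate $Kw$. In the integral $G(e^{im\Theta})(y)=\int_\R\exp(v-e^v+im\Theta(y+v))\,dv$, move the contour to $\operatorname{Im}v=\operatorname{sgn}m$. As $\operatorname{Im}\psi$ is bounded on horizontal strips, the integral is $O(e^{-|m|(\tau-O(1))})$. Since $K=ZG$, the terms with $|m|\geq3$ contribute $O(e^{-3\tau})=o(|\Gamma(1+i\tau)|)$ to $Kw$.

For $m=1$, note that $e^{i\psi}$ is a pure exponential times an entire periodic function. So $e^{i\psi(y)}=\sum_jb_je^{i\sigma_jy}$ for all complex $y$, where the real numbers $\sigma_j$ form an arithmetic progression and $\sum_j|b_j|e^{\pi|\sigma_j|/2}<\infty$. Thus
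\[
K(e^{i\Theta})(y)=\sum_jb_j\,\Gamma(1+i\tau+i\sigma_j)\,\frac{\zeta(2+i\tau+i\sigma_j)}{\zeta(2)}\,e^{i(\tau+\sigma_j)y}\;.
\]
By \eqref{eqgamma}, the function $\log|\Gamma(1+i\sigma)|$ is $\frac\pi2$-Lipschitz. So the ratio $\Gamma(1+i\tau+i\sigma)/\Gamma(1+i\tau)$ has modulus at most $e^{\pi|\sigma|/2}$. For fixed $\sigma$ this ratio is $(1+o(1))\tau^{i\sigma}e^{-\pi\sigma/2}$ by Stirling's formula, and $\zeta(2+i\tau+i\sigma)\to\zeta(2+i\sigma)$. Dominated convergence now gives, uniformly in $y$,
\[
K(e^{i\Theta})(y)=\Gamma(1+i\tau)\,e^{i\tau y}\Big(Z(e^{i\psi})(y+\log\tau+i\pi/2)+o(1)\Big)\;.
\]
The term of $Kw$ with $m=-1$ is the complex conjugate of the term with $m=1$. Hence $|Kw-\frac12|\leq(2\kappa_0/\pi+o(1))|\Gamma(1+i\tau)|$ everywhere, and so
\[
u(B)-\ell(B)\leq(4\kappa_0/\pi+o(1))\,|\Gamma(1+i\tau)|\;.
\]
Comparing with \eqref{eqgeogap}, we see that any $\kappa\in(\kappa_0,1)$ has the required property.
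\end{proof}

\end{document}
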